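\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\step}[2]{\medskip\noindent$\bullet~$\textsc{Step #1. }\textit{#2}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Two-sided estimates for fractional fast diffusions]{Two-sided smoothing estimates and an extinction criterion for fractional fast diffusions on Riemannian manifolds}
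\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative solutions of $\partial_tu+(-\Delta_M)^s(u^m)=0$, with $0<m<1$ and $0<s\le1$, on an arbitrary connected, noncompact Riemannian manifold. We prove a converse of the Herrero--Pierre inequality. It bounds every $L^r$ norm of the solution from above and from below by one functional of the initial datum, with constants that depend only on $m$. It also determines the extinction time up to the factor $m^{-m}(1-m)^{m-1}\le2$, which is optimal among constants depending only on $m$. In terms of the fractional Green operator $G$, the solution vanishes in finite time if and only if $G[(Gu_0)^{1/m}]\le C\,Gu_0<\infty$, and a similar condition on the resolvent characterizes boundedness. In $\R^N$, for $m<(N-2s)/N$, both criteria become capacitary inequalities. We also deduce that the Euclidean-type $L^p$--$L^\infty$ smoothing estimate is equivalent to the Faber--Krahn inequality, with no condition on curvature.
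\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a connected, noncompact Riemannian manifold of dimension $N$. This paper concerns the nonnegative solutions of the fractional fast diffusion equation
\begin{equation}\label{FFE}
\left\{\begin{array}{ll}
\partial_tu+\LL(u^m)=0 & \text{in }(0,\infty)\times M,\\
u(0,\cdot)=u_0\ge0 & \text{in }M,
\end{array}\right.
\end{equation}
where $0<m<1$, $0<s\le1$ and $\LL=(-\Delta_M)^s$ is the spectral fractional Laplacian. A solution may or may not become bounded, and it may or may not vanish identically after a finite time. Our aim is to decide both questions from $u_0$. The known answers are expressed through the exponents
\[
m_c=\frac{N-2s}{N},\qquad p_c=\frac{N(1-m)}{2s},\qquad \vartheta_p=\frac1{2sp-N(1-m)}.
\]
In $\R^N$, data in the Marcinkiewicz space $L^{p,\infty}$ produce bounded solutions if $p>\max\{1,p_c\}$, and solutions that vanish in finite time if $p=p_c>1$. We refer to \cite{V} for $s=1$ and to \cite{DQRV,VV} for $s<1$. The recent paper \cite{BPQ} completes the picture within the Lebesgue and Marcinkiewicz scales, by means of a uniqueness theorem and of counterexamples. Bounded domains are treated in \cite{BII}, and manifolds, for $s=1$, in \cite{BGV,S}.

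The work closest to ours is that of Berchio, Bonforte and Grillo \cite{BBG}. They assume that $M$ is complete, has Ricci curvature bounded below and satisfies the Faber--Krahn inequality \eqref{FK}. For $p\ge1$, $p>p_c$, and data that also belong to a space weighted by the Green function, \cite[Theorem 2.3]{BBG} gives
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C\,\frac{\|u_0\|_p^{2sp\vartheta_p}}{t^{N\vartheta_p}}
\end{equation}
for $t\le\|u_0\|_p^{1-m}$, and for all $t>0$ if $M$ is moreover a Cartan--Hadamard manifold. In \cite[Theorem 2.4]{BBG} they prove extinction for $u_0\in L^{p_c}$ when $p_c>1$, and for $u_0\in L^p$, $p>1$, $p\ge p_c$, on Cartan--Hadamard manifolds with curvature bounded above by a negative constant. All the results just mentioned give \emph{sufficient} conditions on the datum. To our knowledge, no necessary and sufficient condition was available, either for boundedness or for extinction, even for $M=\R^N$ and $s=1$.

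We obtain such conditions on every manifold, together with matching upper and lower bounds. The starting point is the inequality of Herrero and Pierre \cite{HP}, extended to the fractional setting in \cite{BV}. For test functions $\varphi\ge0$ it reads
\begin{equation}\label{HP}
\Big(\int u_0\varphi\Big)^{1-m}\le\Big(\int u(t)\varphi\Big)^{1-m}+(1-m)\,t\,\CC(\varphi)^{1-m},
\qquad
\CC(\varphi):=\int\frac{(\LL\varphi)_+^{\frac1{1-m}}}{\varphi^{\frac m{1-m}}}.
\end{equation}
Each $\varphi$ yields a lower bound for $u(t)$. Our main result is that the best of these lower bounds is also an \emph{upper} bound, up to a constant factor in size and in time.

The proof relates \eqref{FFE} to the Lane--Emden equation $\LL W=aW^{1/m}+u_0$, and it borrows from the theory of that equation. Baras and Pierre \cite{BP} characterized its solvability through functionals like $\CC$, and Lemma \ref{dual} is a variant of their duality argument. The Green function condition of Theorem \ref{green} is the solvability criterion of Kalton and Verbitsky \cite{KV} and of Brezis and Cabr\'e \cite{BrC}, see also \cite{GV}. Its capacitary form is due to Maz'ya and Verbitsky \cite{MV}. For $s=1$, the same capacity occurs in Pierre's existence theory for fast diffusion with measure data \cite{P}. As in \cite{BBG,BE,BII}, we pass from time averages to pointwise bounds by the monotonicity of B\'enilan and Crandall \cite{BC}, and the idea of working with the resolvent comes from \cite{BE}. The new ingredient is a comparison principle with delay, Proposition \ref{delay}, which carries the elliptic information over to the flow.

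The rest of this section fixes the setting. Section \ref{main} contains the statements and Section \ref{tech} the inequalities on which they rest. The proofs occupy Sections \ref{proof1}--\ref{proof4}. The Appendix recalls the construction of the solutions.

\subsection{Geometric assumptions and functional setting}
We assume nothing about curvature or volume growth, and $M$ need not be complete. The operator $\Delta_M$ is the generator of the minimal heat semigroup, so that Euclidean domains with the spectral Dirichlet fractional Laplacian are included. Only Corollary \ref{corFK} involves the Faber--Krahn inequality
\begin{equation}\label{FK}
\lambda_1(\Omega)\ge c\,|\Omega|^{-2/N}\qquad\text{for all open, relatively compact }\Omega\subset M,
\end{equation}
where $|\Omega|$ is the volume and $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta_M$.

\subsection{Fractional Laplacian, resolvents and potentials}
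The semigroup $P_t=e^{-t\LL}$ is subordinate to the heat semigroup. Hence it is symmetric, it has a positive lower semicontinuous kernel, and $P_t1\le1$. For $1\le p<\infty$ it is a strongly continuous contraction semigroup on $L^p$, and $D_p$ denotes the domain of $\LL$ in that space. The resolvent and the Green operator
\[
R_\tau=(I+\tau\LL)^{-1}=\int_0^\infty e^{-t}P_{\tau t}\rd t,\qquad
G=\int_0^\infty P_t\rd t=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{t\Delta_M}\rd t
\]
act on all nonnegative measurable functions, with values in $[0,\infty]$. We have $\tau R_\tau f\uparrow Gf$ as $\tau\uparrow\infty$. By Jensen's inequality, $(R_\tau f)^p\le R_\tau(f^p)$ for $p\ge1$, and the same holds for $P_t$. If $1<p<\infty$ and $Z,\psi\in L^p$, we say that $\LL Z\le\psi$ \emph{weakly} when $\int Z\,\LL\zeta\le\int\psi\zeta$ for all nonnegative $\zeta\in D_{p'}$.

\subsection{Notation}
Integrals without a domain are over $M$, inequalities between functions hold almost everywhere, and $p'$ is the exponent conjugate to $p$. Throughout,
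\[
q=\frac1m,\qquad q'=\frac1{1-m},\qquad \kappa_m=m^{-m}(1-m)^{-(1-m)}\in(1,2].
\]
We write $X=\{f\in L^1\cap L^\infty:f\ge0\}$ and $\WW=\{W\in X\cap D_q:\LL W\in L^1\cap L^\infty\}$. Note that $R_\tau X\subset\WW$. For $a>0$ we set
\begin{equation}\label{KT}
K_a=(1-m)\Big(\frac ma\Big)^{q'-1},\qquad T_a=q'a^{-m},\qquad\text{so that}\qquad T_a=\kappa_m\,q'K_a^{1-m}.
\end{equation}
With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, we have
\begin{equation}\label{leg}
\sup_{z\ge0}\,(\ell z-a\phi z^q)=K_a\,\ell_+^{q'}\phi^{1-q'}\qquad\text{for all }\ell\in\R,\ \phi\ge0.
\end{equation}
The letters $c,C$ denote positive constants that may vary between occurrences, and $\asymp$ means equality up to such constants.

\section{Main results}\label{main}

\subsection{Solutions and test functions}
We use the mild solutions of nonlinear semigroup theory. The following facts are standard, see \cite{BC,BS,CL,CP}; a proof in our setting is in the Appendix.

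\begin{prop}[Mild solutions]\label{mild}
For $f\in X$ and $\delta>0$ there is a unique $v=J_\delta f\in X$ such that $v^m\in D_q$ and $v+\delta\LL v^m=f$. The limit $S_tf=\lim_{\delta\to0}J_\delta^{\lceil t/\delta\rceil}f$ exists in $L^1$, locally uniformly in $t\ge0$. It defines a continuous semigroup of order preserving $L^1$-contractions of $X$, and:
\begin{enumerate}
\item[(i)] $\|S_tf\|_r\le\|f\|_r$ for $1\le r\le\infty$;
\item[(ii)] $t\mapsto t^{-q'}S_tf$ is nonincreasing;
\item[(iii)] $w_f(t):=\int_0^t(S_\sigma f)^m\rd\sigma$ belongs to $D_q$, and $\LL w_f(t)=f-S_tf$.
\end{enumerate}
\end{prop}

\begin{defi}\label{sol}
Let $u_0\ge0$ be measurable and let $f_n\in X$, $f_n\uparrow u_0$. The \emph{solution} of \eqref{FFE} is $u(t)=\lim_nS_tf_n$, with values in $[0,\infty]$. Its \emph{extinction time} is $T=\inf\{t>0:u(t)=0\}\in[0,\infty]$.
\end{defi}

If $f\in X$ and $f\le u_0$, then $S_t(f\wedge f_n)\to S_tf$ in $L^1$, so $S_tf\le u(t)$. Thus $u$ does not depend on the sequence $f_n$. The norms $\|u(t)\|_r$ are nonincreasing in $t$. Under the hypotheses of \cite{BBG}, $u$ is the minimal weak dual solution studied there. From now on $u_0$ is any nonnegative measurable function, unless otherwise stated.

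Our class of test functions is
\[
\TT=\{\varphi\in D_{q'}:\ \varphi\ge0,\ \varphi\ne0,\ \CC(\varphi)<\infty\},\qquad\text{where}\quad\CC(\varphi)=\int(\LL\varphi)_+^{q'}\varphi^{1-q'}.
\]
For $1\le r\le\infty$, the best lower bound for $\|u(t)\|_r$ that \eqref{HP} provides is
\[
\NN_r(t)=\sup_{\varphi\in\TT\cap L^{r'}}\frac1{\|\varphi\|_{r'}}\left[\Big(\int u_0\varphi\Big)^{1-m}-(1-m)\,t\,\CC(\varphi)^{1-m}\right]_+^{\frac1{1-m}}.
\]
The best lower bound for $T$ is
\[
T_*=\frac1{1-m}\,\sup_{\varphi\in\TT}\left(\frac{\int u_0\varphi}{\CC(\varphi)}\right)^{1-m}.
\]
Both are defined in terms of $u_0$ alone, and both may be infinite.

\subsection{Statement of the main results on smoothing and extinction}

\begin{thm}[Two-sided smoothing estimate]\label{two}
For every $\kappa>\kappa_m$, for instance $\kappa=3$, there is a constant $C$ depending only on $m$ and $\kappa$ such that
\begin{equation}\label{twoeq}
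\NN_r(t)\le\|u(t)\|_r\le C\,\NN_r(t/\kappa)\qquad\text{for all }t>0\text{ and }1\le r\le\infty.
\end{equation}
\end{thm}

The constant does not depend on $M$, $N$, $s$, $r$ or $u_0$. Since $z\mapsto z^{1-m}$ is subadditive, the upper bound has the following convenient consequence, with $C=C(m)$:
\begin{equation}\label{linear}
\int u_0\varphi\le\lambda\|\varphi\|_{r'}+K\CC(\varphi)\ \ \forall\varphi\in\TT\cap L^{r'}
\quad\Longrightarrow\quad \|u(t)\|_r\le C\lambda\ \ \text{for }t>3q'K^{1-m}.
\end{equation}

\begin{thm}[Extinction time]\label{ext}
The solution vanishes in finite time if and only if $T_*<\infty$. More precisely,
\begin{equation}\label{exteq}
T_*\le T\le\kappa_m\,T_*\le2\,T_*.
\end{equation}
The constants $1$ and $\kappa_m$ are optimal for every $m\in(0,1)$: if $M=\HH^2$ and $s=1$, then, as $u_0$ ranges over $X\setminus\{0\}$, the ratio $T/T_*$ takes the value $1$ and has supremum $\kappa_m$.
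\end{thm}

It follows that the upper bound in \eqref{twoeq} is false in general for $\kappa<\kappa_m$. We do not know whether $\kappa_m$ can be lowered for a \emph{fixed} $s<1$, and we do not claim that our value of $C$ is optimal.

There is also a pointwise version. It says that, up to constants, the solution is the smallest function compatible with the inequalities of Herrero--Pierre and of B\'enilan--Crandall.

\begin{thm}[Pointwise characterization]\label{point}
Let $u_0\in X$ and $\tau>0$. Let $\mathcal B_\tau$ be the set of all $h\in X$ such that $-(1-m)\tau\LL h^m\le h$ weakly and
\[
\Big(\int u_0\varphi\Big)^{1-m}\le\Big(\int h\varphi\Big)^{1-m}+(1-m)\,\tau\,\CC(\varphi)^{1-m}\qquad\text{for all }\varphi\in\TT.
\]
Then $u(\tau)\in\mathcal B_\tau$. Conversely, for $\kappa>\kappa_m$ there is $C=C(m,\kappa)$ such that $u(\kappa\tau)\le Ch$ for every $h\in\mathcal B_\tau$.
\end{thm}

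\subsection{Criteria in terms of the Green function}
Test functions can be dispensed with. Define
\begin{align*}
A(u_0)&=\inf\big\{A>0:\ G[(Gu_0)^q]\le A\,Gu_0<\infty\big\},\\
\Lambda_\tau(u_0)&=\inf\big\{\lambda>0:\ R_\tau[(R_\tau u_0)^q]\le\lambda^{q-1}(R_\tau u_0+\lambda)<\infty\big\},
\end{align*}
where $\inf\emptyset=\infty$.

\begin{thm}[Green function criteria]\label{green}
The solution vanishes in finite time if and only if $A(u_0)<\infty$, and
\begin{equation}\label{greenT}
(1-m)^mA(u_0)^m\le T\le\frac{\kappa_m}{1-m}\,A(u_0)^m.
\end{equation}
It is bounded at some time if and only if $\Lambda_1(u_0)<\infty$. More precisely, there is $C=C(m)$ such that, for all $t,\tau>0$,
\begin{align}
\Lambda_\tau(u_0)&\le C\big(\|u(t)\|_\infty+(t/\tau)^{q'}\big),\label{greenlow}\\
\|u(t)\|_\infty&\le C\Lambda_\tau(u_0)\qquad\text{if }t>C\tau\Lambda_\tau(u_0)^{1-m}.\label{greenup}
\end{align}
\end{thm}

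\begin{rem}
Let $M=\HH^N$, $N\ge2$, and $u_0=(1+\varrho)^{-\alpha}$, where $\alpha>0$ and $\varrho$ is the distance from a pole. These data lie in no $L^p$ with $p<\infty$, so the extinction theorem of \cite{BBG} does not apply. The function $(2\alpha+2+\varrho+t/2)^{-\alpha}$ is a supersolution of the heat equation, and $(\sqrt{1+\varrho^2}+Ct)^{-\alpha}$ is a bounded subsolution for large $C$. Hence $e^{t\Delta}u_0\asymp(1+\varrho+t)^{-\alpha}$. It follows that $Gu_0\asymp(1+\varrho)^{s-\alpha}$ if $\alpha>s$, and $Gu_0\equiv\infty$ otherwise. Using this twice, we find that $A(u_0)<\infty$ exactly when $q(\alpha-s)\ge\alpha$. So the solution vanishes in finite time if and only if $\alpha\ge s/(1-m)$.
\end{rem}

\subsection{Consequences for Lebesgue data and for the Euclidean space}
The first corollary removes the curvature assumptions, the restriction on $t$ and the weighted integrability from \cite[Theorem 2.3]{BBG}, and shows that the remaining hypothesis is necessary. It also covers the endpoint $p=p_c>1$, which is not reached there; for $M=\R^N$ and $s=1$ see \cite{V}.

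\begin{cor}[$L^p$--$L^\infty$ smoothing]\label{corFK}
Let $1\le p<\infty$ and $p>p_c$. There is a constant $C$ such that \eqref{smooth} holds for all $t>0$ and all nonnegative $u_0\in L^p$ if and only if $M$ satisfies \eqref{FK} for some $c>0$.

If \eqref{FK} holds and $p_c>1$, then $\|u(t)\|_\infty\le Ck$ whenever $k>0$ and $t>C\|(u_0-k)_+\|_{p_c}^{1-m}$, with $C=C(N,s,m,c)$. In particular, if $u_0\in L^{p_c}$ then $u(t)$ is bounded for every $t>0$.
\end{cor}

Now let $M=\R^N$ and $m<m_c$. Then $G$ is the Riesz potential of order $2s$, and
\[
\Capa(E)=\inf\Big\{\int g^{q'}:\ g\ge0,\ Gg\ge1\text{ everywhere on }E\Big\}
\]
is the Riesz $(2s,q')$-capacity. For $0<\rho\le\infty$ put
\[
\MM(\rho)=\sup\Big\{\frac{\int_Eu_0}{\Capa(E)}:\ E\text{ compact},\ |E|>0,\ \operatorname{diam}E\le\rho\Big\}.
\]

\begin{cor}[Capacitary criteria]\label{corcap}
Let $M=\R^N$ and $0<m<m_c$. There is $C=C(N,s,m)$ such that, for all $t,\rho\in(0,\infty)$,
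\begin{align}
\MM(\rho)&\le C\big(t^{q'}+\rho^{2sq'}\|u(t)\|_\infty\big),\label{caplow}\\
\|u(t)\|_\infty&\le C\rho^{-2sq'}\MM(\rho)\qquad\text{if }t>C\MM(\rho)^{1-m}.\label{capup}
\end{align}
Consequently
\[
T\asymp\MM(\infty)^{1-m}\qquad\text{and}\qquad\inf\{t>0:u(t)\in L^\infty\}\asymp\lim_{\rho\downarrow0}\MM(\rho)^{1-m}.
\]
\end{cor}

Sobolev's inequality gives $|E|^{1-1/p_c}\le C\Capa(E)$, hence $\MM(\infty)\le C\|u_0\|_{L^{p_c,\infty}}$. Thus we recover the extinction of Marcinkiewicz data \cite{V,VV,BPQ}.

\section{Technical results}\label{tech}

\subsection{Maximum principle and the Herrero--Pierre inequality}

\begin{lem}[Maximum principle]\label{max}
Let $Z,\psi\in L^q$ and $\LL Z\le\psi$ weakly. Then $\int_{\{Z>k\}}\psi\ge0$ for every $k>0$.

Consequently, let $Z_j,\psi_j\in L^q$ and $Z_0\le0$. If, for every $j\ge1$, $\LL Z_j\le\psi_j$ weakly and $\psi_j<0$ on $\{Z_j>Z_{j-1}\}$, then $Z_j\le0$ for all $j$.
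\end{lem}
\begin{proof}
The set $E=\{Z>k\}$ has finite measure. Testing with $\zeta=\int_0^tP_\sigma1_E\rd\sigma$ we get
\[
\int_E(Z-P_tZ)\le\int_0^t\int_EP_\sigma\psi\rd\sigma.
\]
The left-hand side is nonnegative. Indeed $P_tZ\le k+P_t(Z-k)_+$, so that $\int_EP_tZ\le k|E|+\int(Z-k)_+=\int_EZ$. Divide by $t$ and let $t\to0$. For the second statement, if $Z_{j-1}\le0$ then $\psi_j<0$ on $\{Z_j>0\}$, so all the sets $\{Z_j>k\}$ are null.
\end{proof}

\begin{lem}[Herrero--Pierre inequality]\label{HPlem}
Let $\varphi,\psi\in L^{q'}$ be nonnegative, with $\LL\varphi\le\psi$ weakly and $\Gamma:=\int\psi^{q'}\varphi^{1-q'}<\infty$. Then, for all $t>0$,
\[
\Big(\int u_0\varphi\Big)^{1-m}\le\Big(\int u(t)\varphi\Big)^{1-m}+(1-m)\,t\,\Gamma^{1-m}.
\]
In particular \eqref{HP} holds for every $\varphi\in\TT$.
\end{lem}
\begin{proof}
By monotone convergence we may assume that $u_0\in X$. Then $Y(t)=\int u(t)\varphi$ is continuous. For $t_1<t_2$, Proposition \ref{mild}(iii) and H\"older's inequality give
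\[
Y(t_1)-Y(t_2)=\int\varphi\,\LL\Big(\int_{t_1}^{t_2}u^m\rd t\Big)\le\int_{t_1}^{t_2}\int\psi u^m\rd t\le\Gamma^{1-m}\int_{t_1}^{t_2}Y^m\rd t.
\]
Hence, for $\varepsilon>0$, the function $(Y(t)+\varepsilon)^{1-m}+(1-m)t\Gamma^{1-m}$ has nonnegative Dini derivatives and is nondecreasing. Let $\varepsilon\to0$.
\end{proof}

\subsection{Key inequalities}
We record two consequences of Proposition \ref{mild}. Let $f\in X$. By (i) and Minkowski's inequality,
\begin{equation}\label{wnorm}
\|w_f(t)\|_{qr}\le t\,\|f\|_r^m\qquad\text{for }1\le r\le\infty.
\end{equation}
By (ii), $(S_\sigma f)^m\ge(\sigma/t)^{q'-1}(S_tf)^m$ for $\sigma\le t$, whence
\begin{equation}\label{BC}
(1-m)\,t\,\big(1-(t_0/t)^{q'}\big)(S_tf)^m\le w_f(t)-w_f(t_0)\qquad\text{for }0\le t_0<t.
\end{equation}

The next result is the core of the paper. A part of the datum that is dominated by $\LL W-aW^q$ has no effect on our bound after time $T_a$, however large $W$ may be.

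\begin{prop}[Comparison with delay]\label{delay}
Let $f,g,e\in X$, $W\in\WW$ and $a>0$ satisfy
\begin{equation}\label{LE}
f+aW^q\le g+e+\LL W.
\end{equation}
Then
\begin{equation}\label{delayeq}
w_f(t)-w_f(T_a)\le w_g(t)+w_e(t)\qquad\text{for all }t>T_a.
\end{equation}
\end{prop}
\begin{proof}
Set $F=g+e+\LL W$. Then $F\in X$, $F\ge f$, $F\ge aW^q$ and $F\ge\LL W$. Since $S_\sigma f\le S_\sigma F$, it suffices to prove that
\begin{equation}\label{twobounds}
w_F(T_a)\ge W\qquad\text{and}\qquad w_F(t)\le W+w_g(t)+w_e(t).
\end{equation}
We argue on the implicit scheme. Fix $\delta>0$ and, for $v\in X$, write
\begin{equation}\label{disc}
v_j=J_\delta^jv,\qquad w_v^j=\delta\sum_{i=1}^jv_i^m,\qquad\text{so that}\qquad\LL w_v^j=v-v_j.
\end{equation}
Since $\|x^m-y^m\|_q\le\|x-y\|_1^m$, we have $w_v^{\lceil t/\delta\rceil}\to w_v(t)$ in $L^q$ as $\delta\to0$.

Define $\theta_j\in(0,1]$ by $\theta_0=1$ and $\theta_j+\delta a^m\theta_j^m=\theta_{j-1}$, and let $Z_j=(1-\theta_j)W-w_F^j$. Then $Z_0=0$ and
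\[
Z_j-Z_{j-1}=\delta\big((a\theta_jW^q)^m-F_j^m\big),\qquad
\LL Z_j\le(1-\theta_j)F-(F-F_j)\le F_j-a\theta_jW^q.
\]
The last expression is negative where $Z_j>Z_{j-1}$. By Lemma \ref{max}, $w_F^j\ge(1-\theta_j)W$. The numbers $\theta_j$ form the implicit Euler scheme for $\theta'=-a^m\theta^m$, so $\theta_{\lceil t/\delta\rceil}\to(1-t/T_a)_+^{q'}$. This gives the first inequality in \eqref{twobounds}.

Next let $Z_j=w_F^j-W-w_g^j-w_e^j$. Then $Z_0=-W\le0$ and
\[
Z_j-Z_{j-1}=\delta\big(F_j^m-g_j^m-e_j^m\big),\qquad\LL Z_j=g_j+e_j-F_j.
\]
Where $Z_j>Z_{j-1}$ we have $F_j^m>g_j^m+e_j^m\ge(g_j+e_j)^m$, hence $\LL Z_j<0$. Lemma \ref{max} gives $Z_j\le0$, and the second inequality follows as $\delta\to0$.
\end{proof}

We now show how test functions produce \eqref{LE}.

\begin{lem}[Duality]\label{dual}
Let $\GG\subset X$ be either a single function or the set $\{g\in X:\|g\|_r\le\lambda\}$, with $\lambda>0$. Put $H(\varphi)=\sup_{g\in\GG}\int g\varphi$. Let $f\in X$ and $a>0$ satisfy
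\begin{equation}\label{dualhyp}
\int f\varphi\le H(\varphi)+K_a\CC(\varphi)\qquad\text{for all }\varphi\in\TT.
\end{equation}
Then, for every $t>T_a$, there are $g_n\in\GG$ such that $w_f(t)-w_f(T_a)\le\liminf_nw_{g_n}(t)$.
\end{lem}
\begin{proof}
The set
\[
\mathcal K=\{\psi\in L^q:\ \psi\le g+\LL W-aW^q\ \text{ for some }g\in\GG,\ W\in\WW\}
\]
is nonempty and convex. We claim that $f$ lies in its closure in $L^q$. If not, the Hahn--Banach theorem yields $\varphi\in L^{q'}\setminus\{0\}$ with $\int f\varphi>\sup_{\psi\in\mathcal K}\int\psi\varphi$. Since $\mathcal K$ is stable under subtraction of nonnegative functions, $\varphi\ge0$. Therefore
\begin{equation}\label{sep}
\int f\varphi>H(\varphi)+D,\qquad\text{where}\quad D:=\sup_{W\in\WW}\int(\LL W-aW^q)\varphi\ge0.
\end{equation}
Let $\varphi_\varepsilon=R_\varepsilon\varphi\in D_{q'}$. For $V\in X$ we have $R_\varepsilon V\in\WW$. By symmetry and Jensen's inequality,
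\[
\int\big(V\LL\varphi_\varepsilon-aV^q\varphi_\varepsilon\big)=\int\big(\LL R_\varepsilon V-aR_\varepsilon(V^q)\big)\varphi\le\int\big(\LL R_\varepsilon V-a(R_\varepsilon V)^q\big)\varphi\le D.
\]
Let $V\in X$ increase to the pointwise maximizer in \eqref{leg}, taken to be $0$ where $\LL\varphi_\varepsilon\le0$ and $\infty$ where $\LL\varphi_\varepsilon>0=\varphi_\varepsilon$. By monotone convergence, $K_a\CC(\varphi_\varepsilon)\le D$. Thus $\varphi_\varepsilon\in\TT$, and \eqref{dualhyp} gives $\int f\varphi_\varepsilon\le H(\varphi_\varepsilon)+D$.

As $\varepsilon\to0$ we have $\varphi_\varepsilon\to\varphi$ in $L^{q'}$. If $\GG$ is a single function, then $H(\varphi_\varepsilon)\to H(\varphi)$. Otherwise $H(\varphi_\varepsilon)=\lambda\|\varphi_\varepsilon\|_{r'}\le\lambda\|\varphi\|_{r'}=H(\varphi)$. In both cases we contradict \eqref{sep}, and the claim follows.

Hence there are $g_n\in\GG$ and $W_n\in\WW$ such that $e_n=(f-g_n-\LL W_n+aW_n^q)_+$ tends to $0$ in $L^q$. Since $e_n\in X$, Proposition \ref{delay} gives $w_f(t)-w_f(T_a)\le w_{g_n}(t)+w_{e_n}(t)$. By \eqref{wnorm}, $w_{e_n}(t)\to0$ almost everywhere along a subsequence.
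\end{proof}

\begin{lem}[Resolvent bounds]\label{res}
Let $f\in X$, $t,\tau>0$ and $w=w_f(t)$. Set $\Phi=q'R_\tau f+(t/\tau)^{q'}$. Then
\[
R_\tau f\le\|S_tf\|_\infty+w/\tau,\qquad w\le\tau\Phi,\qquad R_\tau(w^q)\le t^q\Phi.
\]
\end{lem}
\begin{proof}
Applying $R_\tau$ to Proposition \ref{mild}(iii) we obtain
\begin{equation}\label{resid}
R_\tau S_\sigma f+\tau^{-1}w_f(\sigma)=R_\tau f+\tau^{-1}R_\tau w_f(\sigma).
\end{equation}
The choice $\sigma=t$ gives the first inequality. Let $y=\tau^{-1}R_\tau w$ and $z=R_\tau f+y$. By \eqref{resid}, $w\le\tau z$ and $R_\tau S_\sigma f\le z$ for $\sigma\le t$. Jensen's inequality gives $w^q\le t^{q-1}\int_0^tS_\sigma f\rd\sigma$, so $R_\tau(w^q)\le t^qz$. It remains to show that $z\le\Phi$. By the inequalities of Jensen and Young,
\[
y\le\tau^{-1}\big(R_\tau(w^q)\big)^m\le(t/\tau)z^m\le mz+(1-m)(t/\tau)^{q'}.
\]
Thus $(1-m)z\le R_\tau f+(1-m)(t/\tau)^{q'}$, as required.
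\end{proof}

\section{Proof of Theorems \ref{two} and \ref{point}}\label{proof1}

\step{1}{Choice of the parameters.} Fix $\kappa>\kappa_m$ and $t=\kappa\tau>0$. Define $\eta\in(0,1)$, $\beta$ and $a$ by
\[
\eta^{2m}=\kappa_m/\kappa,\qquad\beta=(1-\eta)^{1-q'},\qquad K_a=\eta^{1-q'}\big((1-m)\tau\big)^{q'}.
\]
By \eqref{KT}, $T_a=\kappa_m\eta^{-m}\tau=\eta^mt<t$. By convexity of the power $q'$, for $x,y,z\ge0$,
\begin{equation}\label{conv}
x^{1-m}\le y^{1-m}+(1-m)\tau z^{1-m}\quad\Longrightarrow\quad x\le\beta y+K_az.
\end{equation}
Whenever $f$ and $\GG$ satisfy \eqref{dualhyp} with this $a$, Lemma \ref{dual} and \eqref{BC} give
\begin{equation}\label{key}
(S_tf)^m\le\frac{C(m,\kappa)}t\,\liminf_nw_{g_n}(t)\qquad\text{for some }g_n\in\GG.
\end{equation}

\step{2}{Proof of Theorem \ref{two}.} The lower bound follows from Lemma \ref{HPlem} and H\"older's inequality. For the upper bound, assume $\NN_r(\tau)<\lambda<\infty$ and let $f\in X$, $f\le u_0$. By the definition of $\NN_r$ and \eqref{conv},
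\[
\int f\varphi\le\beta\lambda\|\varphi\|_{r'}+K_a\CC(\varphi)\qquad\text{for all }\varphi\in\TT,
\]
the inequality being trivial when $\varphi\notin L^{r'}$. This is \eqref{dualhyp} for $\GG=\{g\in X:\|g\|_r\le\beta\lambda\}$. We take the $L^{qr}$ norm in \eqref{key}. Fatou's lemma and \eqref{wnorm} yield $\|S_tf\|_r^m\le C(\beta\lambda)^m$. Now let $f\uparrow u_0$ and $\lambda\downarrow\NN_r(\tau)$.

\step{3}{Proof of Theorem \ref{point}.} Let $0\le\zeta\in D_{q'}$ and $Y(\sigma)=\int u(\sigma)\zeta$. By Proposition \ref{mild}(iii), $Y$ is of class $C^1$ and $Y'=-\int u^m\LL\zeta$. By (ii), $Y'(\tau)\le q'Y(\tau)/\tau$. Together with Lemma \ref{HPlem}, this shows that $u(\tau)\in\mathcal B_\tau$.

Conversely, let $h\in\mathcal B_\tau$ and $g=\beta h$. By \eqref{conv}, \eqref{dualhyp} holds for $f=u_0$ and $\GG=\{g\}$. In view of \eqref{key}, it suffices to show that $w_g(t)\le Bth^m$, where $B=B(m,\kappa)>0$ is chosen so that $B^q\ge\beta+q'\kappa B$. Use the notation \eqref{disc} with $\delta=t/n$, and set $Z_j=w_g^j-Bj\delta h^m$. For $1\le j\le n$ we have, weakly,
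\[
\LL Z_j\le\beta h-g_j+\frac{Bj\delta}{(1-m)\tau}\,h\le B^qh-g_j.
\]
The right-hand side is negative where $Z_j-Z_{j-1}=\delta(g_j^m-Bh^m)$ is positive. Lemma \ref{max} gives $Z_n\le0$, and we let $n\to\infty$. \qed

\section{Proof of Theorem \ref{ext}}\label{proof2}

\step{1}{Proof of \eqref{exteq}.} Since $\TT\subset L^{q'}$, we have $\NN_q(t)=0$ if and only if $t\ge T_*$. Theorem \ref{two} with $r=q$ gives $T_*\le T\le\kappa T_*$ for every $\kappa>\kappa_m$.

In the remaining steps $M=\HH^2$, $s=1$, and $\varrho$ is the distance from a pole $o$. On radial functions $\Delta=\partial_\varrho^2+\coth\varrho\,\partial_\varrho$.

\step{2}{The ratio $1$ is attained.} By \cite{MS}, for every $q>1$ the equation $-\Delta W=W^q$ has a smooth, positive, radial solution in $\HH^2$ with $W\asymp e^{-\varrho}$. Thus $u_0=W^q\in X$ and $W\in D_q\cap D_{q'}$. Each $J_\delta$ maps multiples of $W^q$ to multiples of $W^q$, and we find $u(t)=(1-(1-m)t)_+^{q'}W^q$. So $T=q'$. On the other hand $\CC(W)=\int W^{q+1}=\int u_0W$, whence $T_*\ge q'=T$.

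\step{3}{Data on a distant annulus: upper bound for $T_*$.} Fix $\varepsilon\in(0,1)$ and $\gamma\in(m,1)$, and let $L$ be large. Constants in this step do not depend on $L$. Let $u_0$ be a multiple of the indicator function of $\{L<\varrho<L+1\}$. The potential $U=Gu_0$ is radially nonincreasing and is constant on $\{\varrho\le L\}$. We normalize $u_0$ so that this constant is $1$. For $\varrho\ge L+1$, $U$ is a multiple of the Green function $\log\coth(\varrho/2)$, so $U\le Ce^{L-\varrho}$. Set
\[
Y(\varrho)=\Big(\frac{\varrho+\varepsilon L}{(1+2\varepsilon)L}\Big)^{1-q'},\qquad
V=\begin{cases}Y-1&\text{if }\varrho\le L,\\ (Y(L)-1)e^{\gamma(L-\varrho)}&\text{if }\varrho\ge L,\end{cases}
\qquad a=\frac{q'-1}{(1+3\varepsilon)L}.
\]
The number $Y(L)-1$ is positive and independent of $L$. Let $W=U+V$, which lies in $L^q\cap L^\infty$ because $\gamma q>1$.

We claim that $-\Delta V\ge aW^q$ in the sense of distributions, if $L$ is large. For $\varrho<L$ we have $W=Y$ and $0\le Y''\le\frac{q'}{\varepsilon L}|Y'|$, so that
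\[
-\Delta V\ge\Big(1-\frac{q'}{\varepsilon L}\Big)|Y'|=\Big(1-\frac{q'}{\varepsilon L}\Big)\frac{q'-1}{(1+2\varepsilon)L}\,Y^q\ge aW^q.
\]
For $\varrho>L$ we have $-\Delta V\ge\gamma(1-\gamma)V$ and $W^q\le CV$, while $a\to0$ as $L\to\infty$. At $\varrho=L$ the derivative of $V$ jumps downwards, from $O(1/L)$ to $-\gamma(Y(L)-1)$. The claim follows. By minimality of the Green function, $W\ge G(u_0+aW^q)$.

Let $\varphi\in\TT$. We have $\varphi=P_t\varphi+\int_0^tP_\sigma\LL\varphi\rd\sigma$, and $\|P_t\varphi\|_{q'}\to0$ as $t\to\infty$ by the spectral gap and interpolation. Hence $\varphi\le G(\LL\varphi)_+$. Using \eqref{leg} we get
\[
\int(u_0+aW^q)\varphi\le\int W(\LL\varphi)_+\le a\int W^q\varphi+K_a\CC(\varphi).
\]
Since $\int W^q\varphi<\infty$, we conclude that
\begin{equation}\label{Tstar}
T_*\le q'K_a^{1-m}=\big((1+3\varepsilon)L\big)^m.
\end{equation}

\step{4}{The same data: lower bound for $T$.} By Step 1, $T<\infty$. Let $Z(t)=\int_t^Tu^m\rd\sigma$, so that $\LL Z(t)=u(t)$. From $\tau R_\tau u_0=Z(0)-R_\tau Z(0)$ we get $U\le Z(0)$. For $b>0$, \eqref{leg} gives $u^m-bu\le K_b$, and so
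\[
\frac{\rm d}{{\rm d}t}P_{b(T-t)}Z(t)=P_{b(T-t)}(bu-u^m)\ge-K_b.
\]
Integrating over $(0,T)$ we obtain $P_{bT}U\le TK_b$. With $b=\sigma/T$ this reads
\[
T\ge\kappa_m\,\sigma^m\,\|P_\sigma U\|_\infty^{1-m}\qquad\text{for all }\sigma>0.
\]
Take $\sigma=(1-\varepsilon)L$. The heat kernel of $\HH^2$ centred at $o$ concentrates where $\varrho/\sigma$ is close to $1$ as $\sigma\to\infty$, see \cite[Section 5.7]{D}. Since $U=1$ on $\{\varrho\le L\}$, it follows that $P_\sigma U(o)\to1$ as $L\to\infty$. By \eqref{Tstar},
\[
\liminf_{L\to\infty}\frac T{T_*}\ge\kappa_m\Big(\frac{1-\varepsilon}{1+3\varepsilon}\Big)^m,
\]
and $\varepsilon$ is arbitrary. \qed

\section{Proof of Theorem \ref{green}}\label{proof3}

Throughout this section $f\in X$ and $f\le u_0$.

\step{1}{Necessity.} Let $\lambda=\|u(t)\|_\infty+(t/\tau)^{q'}$ be finite. Since $(t/\tau)^q\le\lambda^{q-1}$, Lemma \ref{res} gives
\begin{equation}\label{nec1}
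R_\tau[(R_\tau f)^q]\le2^{q-1}\big(\lambda^q+\tau^{-q}R_\tau(w^q)\big)\le(2\lambda)^{q-1}(q'R_\tau f+2\lambda).
\end{equation}
Let $B$ be a compact ball, so that $c_B=\inf_BR_\tau1_B>0$. Integrating \eqref{nec1} over $B$ and using symmetry, we get
\[
c_B\int_B(R_\tau f)^q\le(2\lambda)^{q-1}\int_B(q'R_\tau f+2\lambda).
\]
As $q>1$, this bounds $\int_BR_\tau f$ independently of $f$. Letting $f\uparrow u_0$, we find that $R_\tau u_0<\infty$ and that \eqref{nec1} holds for $u_0$. This proves \eqref{greenlow}.

If $t>T$, then $S_tf=0$. Multiply the first and third inequalities of Lemma \ref{res} by $\tau$ and let $\tau\to\infty$. We obtain $Gf\le w\in L^q$ and $G(w^q)\le q't^qGf$. Hence $G[(Gf)^q]\le q't^qGf$. We let $f\uparrow u_0$ as before and conclude that $A(u_0)\le q'T^q$. This is the lower bound in \eqref{greenT}.

\step{2}{An estimate from supersolutions.} Suppose that, for some $\tau,b>0$, there is a measurable $\overline W\ge0$ with
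\begin{equation}\label{super}
\tau R_\tau\big(u_0+b\overline W^q\big)\le\overline W<\infty.
\end{equation}
We claim that, for $0<a<b$ and $t>T_a$,
\begin{equation}\label{superest}
w_f(t)-w_f(T_a)\le\tau^{1-q'}\big(t\,(b-a)^{m(1-q')}+t^{q'}\big).
\end{equation}
Define $W_0=0$ and $W_{j+1}=\tau R_\tau(f+bW_j^q)\in\WW$. The sequence is nondecreasing and bounded by $\overline W$, so it has a finite limit. From $\LL W_{j+1}=f+bW_j^q-W_{j+1}/\tau$ we obtain
\[
f+aW_{j+1}^q\le g^{(j)}+e^{(j)}+\LL W_{j+1},
\]
where
\[
g^{(j)}=\big(W_{j+1}/\tau-(b-a)W_{j+1}^q\big)_+,\qquad e^{(j)}=b\,(W_{j+1}^q-W_j^q).
\]
Both functions lie in $X$, so Proposition \ref{delay} applies. We have $g^{(j)}\le\tau^{-q'}(b-a)^{1-q'}$, and \eqref{wnorm} bounds $w_{g^{(j)}}(t)$ by the first term in \eqref{superest}. By Lemma \ref{res},
\[
w_{e^{(j)}}(t)\le q'\tau R_\tau e^{(j)}+\tau^{1-q'}t^{q'}=q'(W_{j+2}-W_{j+1})+\tau^{1-q'}t^{q'}.
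\]
The claim follows as $j\to\infty$.

\step{3}{Sufficiency.} Let $A(u_0)<A<\infty$. The function $\overline W=q'Gu_0$ satisfies $G(u_0+b\overline W^q)\le\overline W$ for $b=(q'-1)(q')^{-q}/A$. Hence it satisfies \eqref{super} for every $\tau$. Letting $\tau\to\infty$ in \eqref{superest} and using \eqref{BC}, we get $S_tf=0$ for all $t>T_a$ and $a<b$. Therefore $T\le T_b=q'\kappa_mA^m$, which completes the proof of \eqref{greenT}.

Now let $\Lambda_\tau(u_0)<\lambda<\infty$ and $U=R_\tau u_0+\lambda$. Then
\[
R_\tau(U^q)\le2^{q-1}(\lambda^{q-1}U+\lambda^q)\le2^q\lambda^{q-1}U.
\]
So $\overline W=2\tau U$ satisfies \eqref{super} with $b=(4\tau)^{-q}\lambda^{1-q}$. Choose $a=b/2$ and $t=2T_a=2^{m+3}q'\tau\lambda^{1-m}$. Since $(b-a)^{-m}\le t$, the right-hand side of \eqref{superest} is at most $2t(t/\tau)^{q'-1}=Ct\lambda^m$. By \eqref{BC}, $S_tf\le C\lambda$. We let $f\uparrow u_0$, recall that $\|u(t)\|_\infty$ is nonincreasing, and obtain \eqref{greenup}. \qed

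\section{Proof of Corollaries \ref{corFK} and \ref{corcap}}\label{proof4}

\begin{proof}[Proof of Corollary \ref{corFK}]
Assume \eqref{FK}. Then $\|e^{t\Delta_M}\|_{1\to\infty}\le Ct^{-N/2}$, see \cite[Chapter 14]{G}. By subordination, as in \cite[Appendix]{BBG}, and by interpolation, $\|P_t\|_{1\to p'}\le Ct^{-N/(2sp)}$.

Let $\varphi\in\TT\cap L^1$. Write $(\LL\varphi)_+=b^{1-m}\varphi^m$ with $b\ge0$ and $\int b=\CC(\varphi)$. H\"older's inequality gives
\begin{equation}\label{hold}
P_\sigma\LL\varphi\le(P_\sigma b)^{1-m}(P_\sigma\varphi)^m.
\end{equation}
In particular $\CC(P_\sigma\varphi)\le\CC(\varphi)$. So in proving \eqref{GN} and \eqref{GNc} below we may replace $\varphi$ by $P_\sigma\varphi$ and assume that it is bounded. From $\varphi=P_\tau\varphi+\int_0^\tau P_\sigma\LL\varphi\rd\sigma$ and \eqref{hold},
\[
\|\varphi\|_{p'}\le C\tau^{-\frac N{2sp}}\|\varphi\|_1+C\,\CC(\varphi)^{1-m}\|\varphi\|_{p'}^m\int_0^\tau\sigma^{-p_c/p}\rd\sigma.
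\]
Since $p>p_c$, Young's inequality yields
\begin{equation}\label{GN}
\|\varphi\|_{p'}\le C\tau^{-\frac N{2sp}}\|\varphi\|_1+C\tau^{(1-p_c/p)q'}\CC(\varphi)\qquad\text{for all }\tau>0.
\end{equation}
We insert this in $\int u_0\varphi\le\|u_0\|_p\|\varphi\|_{p'}$ and choose $\tau=c\,(t\|u_0\|_p^{m-1})^{p/(p-p_c)}$ with $c$ small. Then \eqref{linear} with $r=\infty$ gives \eqref{smooth}.

Suppose that $p_c>1$. By Varopoulos' theorem \cite[Chapter II]{VSC}, the bound on $P_t$ implies that $G$ maps $L^\alpha$ to $L^\beta$ whenever $1<\alpha<\beta<\infty$ and $1/\alpha-1/\beta=2s/N$. Take $\beta=p_c'$, so that $1/\alpha=1-m+m/\beta$. As $P_\tau\varphi\to0$, we have $\varphi\le G(b^{1-m}\varphi^m)$. Hence $\|\varphi\|_\beta\le C\,\CC(\varphi)^{1-m}\|\varphi\|_\beta^m$, that is,
\begin{equation}\label{GNc}
\|\varphi\|_{p_c'}\le C\,\CC(\varphi).
\end{equation}
Therefore $\int u_0\varphi\le k\|\varphi\|_1+C\|(u_0-k)_+\|_{p_c}\CC(\varphi)$, and \eqref{linear} applies again.

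Finally, assume \eqref{smooth}. Let $\Omega$ be open and relatively compact, and let $\lambda_1=\lambda_1(\Omega)>0$. Let $\varphi\ge0$ be a first Dirichlet eigenfunction, extended by zero. Then $e^{t\Delta_M}\varphi\ge e^{-\lambda_1t}\varphi$. By subordination $P_t\varphi\ge e^{-\lambda_1^st}\varphi$, so $\LL\varphi\le\lambda_1^s\varphi$ weakly. Lemma \ref{HPlem} with $u_0=1_\Omega$ gives $\|u(t)\|_\infty^{1-m}\ge1-(1-m)t\lambda_1^s$. For $t=\lambda_1^{-s}$, \eqref{smooth} then yields $m^{q'}\le C(|\Omega|^2\lambda_1^N)^{s\vartheta_p}$, which is \eqref{FK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcap}]
The last assertions follow from \eqref{caplow} and \eqref{capup} by letting $\rho\to\infty$ and $\rho\to0$. The function $u(\rho^{2s}t,\rho x)$ is again a solution, and $\Capa(\rho E)=\rho^{N-2sq'}\Capa(E)$. So we may take $\rho=1$. Write $R=R_1$, and let $R(x)$ denote its convolution kernel. We integrate the standard bounds for the kernel of $P_t$, see \cite{BG} for $s<1$, against $e^{-t}\rd t$. This gives, for every $\ell>0$,
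\begin{equation}\label{ker}
R(x)\le C\min\{|x|^{2s-N},|x|^{-N-2s}\},\qquad R(x)\ge c_\ell|x|^{2s-N}\quad\text{if }|x|\le\ell.
\end{equation}

\step{1}{Proof of \eqref{caplow}.} Let $g\in X$, $\eta=Rg$ and $\varphi=\eta^{q'}$. By Jensen's inequality and convexity,
\[
\varphi-P_\sigma\varphi\le\eta^{q'}-(P_\sigma\eta)^{q'}\le q'\eta^{q'-1}(\eta-P_\sigma\eta).
\]
Dividing by $\sigma\to0$ and using $\LL\eta\le g$, we get $\LL\varphi\le q'\eta^{q'-1}g$ weakly. Lemma \ref{HPlem} applies with $\Gamma\le(q')^{q'}\int g^{q'}$. Since $\int\varphi\le\int g^{q'}$, it gives
\begin{equation}\label{trace}
\int u_0\,(Rg)^{q'}\le C\big(\|u(t)\|_\infty+t^{q'}\big)\int g^{q'}.
\end{equation}
By monotone convergence this holds for all $g\ge0$. Let $E$ be compact, with $|E|>0$ and $\operatorname{diam}E\le1$. Choose $g\ge0$ with $Gg\ge1$ on $E$ and $\int g^{q'}\le2\Capa(E)\le C$. As $m<m_c$, the function $|x|^{(2s-N)q}$ is integrable at infinity. By H\"older's inequality there is $\ell=\ell(N,s,m)$ such that the region $|y-x|>\ell$ contributes at most $1/2$ to $Gg(x)$. By \eqref{ker}, $Rg\ge c$ on $E$, and \eqref{caplow} follows from \eqref{trace}.

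\step{2}{Proof of \eqref{capup}.} We use the following result of Maz'ya and Verbitsky \cite{MV}, valid for $2sq'<N$, that is, for $m<m_c$. If $f\ge0$ and $\int_Ef\le C_0\Capa(E)$ for all compact $E$, then $G[(Gf)^q]\le C_1Gf<\infty$, with $C_1$ depending only on $C_0,N,s,m$.

By \eqref{greenup} and homogeneity, it suffices to show that $\MM(1)\le1$ implies $\Lambda_1(u_0)\le C$. Fix $z\in\R^N$, write $B_j=B_j(z)$ and let $f=u_01_{B_3}$. Covering $B_3$ by a fixed number of compact sets of diameter $1$, we see that $\int f\le C$ and $\int_Ef\le C\Capa(E)$ for all compact $E$. Hence $G[(Gf)^q]\le CGf$. Integrating this inequality over $B_1$ gives $\int_{B_2}(Gf)^q\le C$.

The integrals of $u_0$ over unit balls are uniformly bounded, so \eqref{ker} gives $Ru_0\le C(Gf+1)$ on $B_2$. Thus $\int_{B_2}(Ru_0)^q\le C$. As $z$ is arbitrary, the integrals of $(Ru_0)^q$ over unit balls are uniformly bounded too. We split the convolution into the parts over $B_2$ and its complement, and use \eqref{ker} again. On $B_1$ we obtain
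\[
R[(Ru_0)^q]\le C\,G[(Gf)^q]+C\le C(Gf+1)\le C(Ru_0+1).
\]
Countably many balls $B_1(z)$ cover $\R^N$, so $\Lambda_1(u_0)\le C$.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{mild}]
Let $\mathcal Av=\LL v^m$, with domain $\{v\in X:v^m\in D_q,\ \LL v^m\in L^1\}$. Given $v,\tilde v$ in this domain, apply Lemma \ref{max} to $Z=v^m-\tilde v^m$ and let $k\downarrow0$. We get $\int_{\{v>\tilde v\}}(\mathcal Av-\mathcal A\tilde v)\ge0$, whence
\[
\|(v-\tilde v)_+\|_1\le\|(v-\tilde v+\delta(\mathcal Av-\mathcal A\tilde v))_+\|_1.
\]
So $\mathcal A$ is accretive in $L^1$, and $J_\delta$ is a single-valued, order preserving contraction where it is defined.

To solve the resolvent equation, let $B=\|f\|_\infty^m>0$ and $K=qB^{q-1}$. Set $z_0=0$ and
\[
z_{j+1}=(K+\delta\LL)^{-1}(f+Kz_j-z_j^q).
\]
The map $z\mapsto Kz-z^q$ is increasing on $[0,B]$. By induction $z_j\in X$ and $z_j\le z_{j+1}\le B$. From $K\int z_{j+1}\le\int(f+Kz_j-z_j^q)$ we get $\int z_j^q\le\int f$. Hence $z_j\to z$ and $z_j^q\to z^q$ in $L^q$. Since $\LL$ is closed, $v=z^q$ is the required solution. Lemma \ref{max} with $Z=v^m$ gives $\int(v-k)_+\le\int(f-k)_+$ for all $k>0$. It follows that $\|J_\delta f\|_r\le\|f\|_r$ for all $r$.

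For $\zeta\in D_{q'}$ we have $|\int(f-J_\delta f)\zeta|\le\delta\|f\|_1^m\|\LL\zeta\|_{q'}$. So $J_\delta f\to f$ weakly in $L^q$ as $\delta\to0$, and strongly by uniform convexity. Moreover $\|f-J_\delta f\|_1\le2\int(f-J_\delta f)_+\to0$. Thus the domain of $\mathcal A$ is dense in the positive cone of $L^1$. This cone is contained in the range of $I+\delta\overline{\mathcal A}$, where $\overline{\mathcal A}$ is the closure of $\mathcal A$. The Crandall--Liggett theorem \cite{CL} now gives the semigroup $S_t$, which inherits (i) and the preservation of order from $J_\delta$.

From $J_\delta(\lambda f)=\lambda J_{\delta\lambda^{m-1}}f$ we obtain $S_tf\le S_t(\lambda f)=\lambda S_{\lambda^{m-1}t}f$ for $\lambda\ge1$, which is (ii). Finally, (iii) follows by letting $\delta\to0$ in \eqref{disc}, because $\LL$ is closed in $L^q$.
\end{proof}

\end{document}
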